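# A short proof of the Spokoiny–Vial oracle bound for Lepski's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spokoiny and Vial showed that Lepski's estimator, with thresholds calibrated on pure noise, has the risk of an oracle up to a logarithmic factor. We give a short self-contained proof. The oracle inequality, with its original constants, follows from the parallelogram law and Cauchy–Schwarz, without evaluating any integral. The logarithmic bound follows from a triangle inequality and a one-dimensional Gaussian tail estimate. The proof does not need geometric decay of the variances, and it bounds the thresholds that the calibration actually produces.

## 1. Setting and result

We observe $K\ge2$ estimates of a real number $\theta$:
$$X_k=\theta+b_k+\xi_k,\qquad k=1,\dots,K.$$
The biases $b_k$ are deterministic, and $\xi\sim N(0,B)$ has variances $v_1\ge\dots\ge v_K$. As in [SV], $B$ is nonsingular. With $B_k$ its leading $k\times k$ block, the *modeling bias* is
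$$\Delta_k=(b_1,\dots,b_k)\,B_k^{-1}\,(b_1,\dots,b_k)^\top .$$

Take thresholds $z_1,\dots,z_{K-1}\in[0,\infty]$, and put $z_K=0$ and $t_l=\sqrt{2z_lv_l}$. For $x\in\mathbb R^K$, call a pair $l<m$ *rejected* if $|x_l-x_m|>t_l$. Let $\hat k(x)$ be the largest $k$ such that no pair in $\{1,\dots,k\}$ is rejected. Lepski's estimator [L] is $\hat\theta=X_{\hat k(X)}$. The error caused by stopping before $k$ is
$$D_k(x)=v_k^{-1/2}\,\bigl|x_{\min(\hat k(x),k)}-x_k\bigr|.$$

Fix $r>0$ and $\alpha>0$. Let $Z$ be standard normal and $\mathfrak c_r=\mathbb E|Z|^{2r}$. The *propagation condition* [SV, (2.4)] is
$$\mathbb E\,D_k(\xi)^{2r}\le\alpha\mathfrak c_r\qquad\text{for all }k. \tag{PC}$$

Let $D_{k,l}$ denote $D_k$ computed with the thresholds $(z_1,\dots,z_l,\infty,\dots,\infty)$. Thus $D_{k,0}=0$ and $D_{k,k-1}=D_k$. The *sequential calibration* [SV, §2.3] chooses, for $l=1,\dots,K-1$ in turn, the least $z_l$ such that
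$$\mathbb E\,D_{k,l}(\xi)^{2r}\le\frac{l}{K-1}\,\alpha\mathfrak c_r\qquad\text{for all }k>l. \tag{S}$$

Finally, put
$$\gamma=\max_{l<m}\frac{\operatorname{Var}(\xi_l-\xi_m)}{v_l}\le4,\qquad s=\max\bigl(r-\tfrac12,0\bigr),\qquad L_l=\log\frac{K^2(v_l/v_K)^r}{\alpha}.$$

**Theorem.**

**(a)** *If the thresholds satisfy* (PC), *then for every $k$,*
$$\mathbb E\left|\frac{\hat\theta-X_k}{\sqrt{v_k}}\right|^r\le\sqrt{\alpha\mathfrak c_r e^{\Delta_k}}+(2z_k)^{r/2}.$$

**(b)** *Let $\alpha\le1$. There is a constant $c\ge0$, depending only on $r$, such that the numbers*
$$\bar z_l=\gamma\,(L_l+s\log L_l+c)$$
*have the following two properties. Any thresholds with $z_l\ge\bar z_l$ for all $l<K$ satisfy* (PC). *The sequentially calibrated thresholds satisfy* (PC) *and $z_l\le\bar z_l$.*

Apply (a) at the oracle index $k^*=\max\{k:\Delta_k\le\Delta\}$. This gives the main result of [SV], their Theorem 3.6, with the same constants and for every choice of thresholds satisfying (PC). Part (b) says that the multiplier in this bound is logarithmic, and corresponds to their Theorem 3.1.

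## 2. Earlier proofs and what is new

**Earlier proofs.** Spokoiny and Vial prove (a) by computing moments of a Gaussian likelihood ratio (their Lemma 3.1) and then passing through their Theorems 3.3–3.5. This is the simplest earlier proof I know. The approach was extended to heteroscedastic regression in [Se] and to density estimation in [GNS]. The rules analysed in [RRC] and [SW] are different, so those results do not contain (a).

For the logarithmic bound, [SV] decompose over the stopping index and the rejecting test. The loss and the rejection event then involve two different, correlated Gaussian variables. This requires a truncated-moment estimate uniform in the correlation (their Lemma A.1). It is followed by a double summation that uses geometric decay of the $v_k$.

For their modified rule, Reiß, Rozenholc and Cuenod [RRC] separate the two variables by Cauchy–Schwarz. That is shorter, but it takes the square root of the rejection probability. Here it would give the leading constant $2\gamma$ instead of $\gamma$.

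**What is new.**

1. In (a), one algebraic identity replaces the likelihood-ratio calculation. I keep Lepski's distinction between early and late stopping, and the use of Cauchy–Schwarz from [SV]. The original proof of this part is already fairly short, and the saving is the removal of its only computation. The intermediate inequality (3) is classical: it is the Gaussian case of the dimension-free Harnack inequality [W].

2. In (b), the argument is different and the saving is larger. Switching on one threshold costs at most twice the largest difference that this threshold rejects. The loss and the rejection event therefore involve the *same* variable. The bivariate lemma, the sum over stopping indices and the decay assumption all disappear, and the constant $\gamma$ is kept.

3. The same step bounds the calibrated thresholds themselves, whereas [SV, Theorem 3.1] exhibits one sequence satisfying (PC). It also gives the correct dependence on $\alpha$ (Section 5).

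The proofs use no result from these papers.

## 3. Proof of (a)

Fix $k$. If $\hat k\le k$, then $|\hat\theta-X_k|=\sqrt{v_k}\,D_k(X)$. If $\hat k>k$, then the pair $(k,\hat k)$ is not rejected, so $|\hat\theta-X_k|\le t_k$. In both cases
$$v_k^{-r/2}|\hat\theta-X_k|^r\le D_k(X)^r+(2z_k)^{r/2}. \tag{1}$$

The function $D_k$ depends only on the differences of the first $k$ coordinates. Restrict $b$ and $\xi$ to those coordinates, so that $D_k(X)=D_k(b+\xi)$.

The density $p$ of $\xi$ is proportional to $e^{-\|x\|^2/2}$, where $\|x\|^2=x^\top B_k^{-1}x$. The parallelogram law $\|x\|^2+\|x-2b\|^2=2\|x-b\|^2+2\|b\|^2$ says that
$$p(x-b)^2=e^{\Delta_k}\,p(x)\,p(x-2b). \tag{2}$$
Since $p(\cdot-2b)$ is a probability density, Cauchy–Schwarz gives, for every measurable $f\ge0$,
$$\mathbb E f(b+\xi)=e^{\Delta_k/2}\int f(x)\sqrt{p(x)}\,\sqrt{p(x-2b)}\,dx\le\sqrt{e^{\Delta_k}\,\mathbb E f(\xi)^2}. \tag{3}$$
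Take $f=D_k^r$ and use (PC) and (1). ∎

## 4. Proof of (b)

**Step 1: switching on one threshold.** Let $l<K$ and $M_l=\max_{m>l}|x_l-x_m|$. We claim that for every $x$ and $k$,
$$D_{k,l}(x)^{2r}\le D_{k,l-1}(x)^{2r}+v_K^{-r}\,(2M_l)^{2r}\,\mathbf 1\{M_l>t_l\}. \tag{4}$$

There is nothing to prove unless switching on $z_l$ moves the stopping index down to some $j<k$. In that case $\{1,\dots,j+1\}$ contains a newly rejected pair, which must have the form $(l,m)$. Hence $M_l>t_l$ and $l\le j<k$. Both $x_j$ and $x_k$ therefore lie within $M_l$ of $x_l$, so $|x_j-x_k|\le2M_l$. This proves (4).

**Step 2: taking expectations.** Put $x=\xi$ in (4) and bound the maximum over $m$ by a sum. Each $\xi_l-\xi_m$ is a centered Gaussian with variance at most $\gamma v_l$, and $u\mapsto u^{2r}\mathbf 1\{u>t_l\}$ is nondecreasing on $[0,\infty)$. Using also $4\gamma\le16$, we obtain
$$\mathbb E D_{k,l}(\xi)^{2r}\le\mathbb E D_{k,l-1}(\xi)^{2r}+K\,(16v_l/v_K)^r\,G(z_l/\gamma), \tag{5}$$
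where $G$ is the decreasing function
$$G(y)=\mathbb E\bigl[|Z|^{2r}\mathbf 1\{Z^2>2y\}\bigr]=\frac{2^r}{\sqrt\pi}\,e^{-y}\int_0^\infty(y+w)^{r-1/2}e^{-w}\,dw. \tag{6}$$
The last equality is the substitution $Z^2/2=y+w$.

For $y\ge1$ we have $(y+w)^{r-1/2}\le y^s(1+w)^s$. So $G(y)\le a\,y^se^{-y}$, with $a$ depending only on $r$. Choose $c\ge0$ so large that
$$16^r a\,(1+s+c)^se^{-c}\le\mathfrak c_r .$$
Since $L_l\ge\log4>1$, we have $1\le\bar z_l/\gamma\le(1+s+c)L_l$. It follows that $16^rG(\bar z_l/\gamma)\le\mathfrak c_re^{-L_l}$. By (5), whatever the earlier thresholds are,
$$z_l\ge\bar z_l\quad\Longrightarrow\quad\mathbb E D_{k,l}(\xi)^{2r}\le\mathbb E D_{k,l-1}(\xi)^{2r}+\alpha\mathfrak c_r/K. \tag{7}$$

**Step 3: conclusion.** If $z_l\ge\bar z_l$ for every $l<K$, summing (7) over $l<k$ gives (PC).

For the sequential calibration, suppose $z_1,\dots,z_{l-1}$ have been chosen. By (7) and condition (S) at stage $l-1$ (trivial when $l=1$), the value $\bar z_l$ satisfies (S) at stage $l$. The least admissible value is therefore at most $\bar z_l$. A least value exists because rejection is a strict inequality, which makes the expectations right-continuous in $z_l$ by dominated convergence. Finally, (S) with $l=k-1$ gives (PC). ∎

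For $r=1/2$, the default choice in [SV], formula (6) reads $G(y)=\mathfrak c_{1/2}e^{-y}$, and one can take $c=\log4$.

## 5. Consequences and comparison with the original statements

The proof of the theorem is complete and does not depend on anything below.

**Risk for the target.** Apply (3) to $f(x)=|x_k|^rv_k^{-r/2}$ and combine the result with (a). This gives
$$v_k^{-r/2}\,\mathbb E|\hat\theta-\theta|^r\le\max(1,2^{r-1})\Bigl[(1+\sqrt\alpha)\sqrt{\mathfrak c_re^{\Delta_k}}+(2z_k)^{r/2}\Bigr].$$
For $r=1$, $\alpha\le1$ and $k=k^*$, this yields [SV, Corollary 3.7].

Restricting to the event $b_k\xi_k\ge0$ shows that $\mathbb E|X_k-\theta|^r\ge\frac12\mathfrak c_{r/2}v_k^{r/2}$. So by (b), for $\alpha\le1$ the sequentially calibrated estimator satisfies
$$\mathbb E|\hat\theta-\theta|^r\le C(r,\Delta)\,L_{k^*}^{r/2}\;\mathbb E|X_{k^*}-\theta|^r.$$
This is the oracle risk up to a logarithmic multiplier, as announced in the abstract of [SV].

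**The bound on the thresholds.** Theorem 3.1 of [SV] assumes $1<u_0\le v_{k-1}/v_k\le u$. The upper bound on these ratios gives
$$L_l\le\log(1/\alpha)+K(2+r\log u)\le K(2+r\log u)\log(e/\alpha).$$
Since $\gamma\le4$ and $K\ge2$, it follows that
$$\bar z_l\le\gamma\Bigl\{\log\frac1\alpha+r\log\frac{v_l}{v_K}+s\log\log\frac e\alpha\Bigr\}+C(r,u)\log K. \tag{8}$$

The formula in [SV] is (8) without the $\log\log$ term. That term vanishes if $r\le1/2$ or $\alpha=1$, and for any fixed $\alpha$ it can be absorbed into the constant.

For $r>1/2$ the term cannot be omitted uniformly in $\alpha$, so the printed statement needs this correction. To see this, take $K=2$, $\xi_2=Z'$ and $\xi_1=Z'+Z$, with $Z,Z'$ independent standard normal. Then $u_0=u=2$, $\gamma=1/2$ and $\mathbb E D_2(\xi)^{2r}=G(z_1/\gamma)$. By (6), $G(y)\ge2^r\pi^{-1/2}y^se^{-y}$. Suppose that
$$z_1/\gamma=\log(1/\alpha)+s'\log\log(e/\alpha)+C$$
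with fixed $C$ and $0\le s'<s$. Then $G(z_1/\gamma)/\alpha\to\infty$ as $\alpha\to0$, so (PC) fails. Hence the coefficient $s$ in (8) is optimal.

## 6. Two by-products of the proof

**A better constant.** In (a), $e^{\Delta_k}$ can be replaced by $\cosh\Delta_k$. Both $D_k$ and $p$ are even, so $\mathbb E D_k(b+\xi)^r=\int D_k^r\,q$ with $q(x)=\frac12[p(x-b)+p(x+b)]$. The parallelogram law gives
$$q(x)^2=p(x)\cdot\tfrac14\bigl[e^{\Delta_k}p(x-2b)+2e^{-\Delta_k}p(x)+e^{\Delta_k}p(x+2b)\bigr].$$
The second factor has integral $\cosh\Delta_k$, and Cauchy–Schwarz applies as in (3).

**Non-Gaussian noise.** The proof of (a) needs only an inequality in (2). Suppose $(\xi_1,\dots,\xi_k)^\top=A\varepsilon$. Assume the coordinates of $\varepsilon\in\mathbb R^n$ are independent and centered, with variance one and density $e^{-V}$, where $V\in C^2(\mathbb R)$ and $V''\le\kappa$.

Then $B_k=AA^\top$, and $h=A^\top B_k^{-1}b$ satisfies $Ah=b$ and $|h|^2=\Delta_k$. Summing the inequalities $V(y_i)+V(y_i-2h_i)-2V(y_i-h_i)\le\kappa h_i^2$ shows that the density $g$ of $\varepsilon$ satisfies
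$$g(y-h)^2\le e^{\kappa\Delta_k}\,g(y)\,g(y-2h).$$
Repeat (3) with $f(y)=D_k(Ay)^r$. If (PC) holds for this noise, then (a) holds with $\kappa\Delta_k$ in place of $\Delta_k$. For example, standardized Student errors with $\nu>2$ degrees of freedom have $\kappa=(\nu+1)/(\nu-2)$. The general link between shift inequalities such as (3) and upper curvature bounds is studied in [AC].
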